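\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fait}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calS}{\mathcal S}
\newcommand{\calX}{\mathcal X}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ua}{\underline{a}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sld}{\mathrm{SL}(d,\Z)}
\newcommand{\slr}{\mathrm{SL}(d,\R)}
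\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\supp}{supp}

\title{Equidistribution of periodic flat tori from a single lattice sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a cocompact irreducible lattice in a semisimple Lie group without compact factor, or a subgroup of finite index in $\sld$. Dang and Li showed that the periodic flat tori in the space of Weyl chambers, weighted by their number of regular periods in a large ball, equidistribute with an exponential rate. We give a short proof of this theorem and of the prime geodesic theorem that follows from it. The integral of a test function over the tori unfolds to a sum over $\Gamma$ of one function on the group. A single derivative computation shows that this function, once its cutoff is smoothed, is Lipschitz, and also gives its integral. Exponential mixing then evaluates the sum.
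\end{abstract}

\section{Introduction}

Throughout, $G$ is a connected semisimple real linear Lie group with no compact factor. Fix a Cartan decomposition $G=K\exp(\fa^+)K$, where $\fa^+$ is a closed Weyl chamber, with interior $\fa^{++}$, in a Cartan subspace $\fa$. Put $A=\exp\fa$ and $M=Z_K(A)$. Given a lattice $\Gamma<G$, the group $A$ acts from the right on the \emph{space of Weyl chambers} $\calX=\Gamma\backslash G/M$. This note is about the distribution of the compact orbits of that action.

\subsection{Earlier works}

\paragraph{Hyperbolic surfaces}
For $G=\mathrm{PSL}(2,\R)$ the action is the geodesic flow, and its compact orbits are the closed geodesics. On a compact surface they were counted by Huber \cite{Hub}, and their equidistribution is due to Margulis \cite{Mar} and Bowen \cite{Bow}. Zelditch \cite{Zel} treated surfaces of finite area with the trace formula. Among the many extensions in rank one, we mention those of Roblin \cite{Rob} and of Margulis--Mohammadi--Oh \cite{MMO}. Both use mixing to count orbit points, and a closing argument to pass to closed geodesics.

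\paragraph{Higher rank}
For compact quotients, Spatzier \cite{Spa} found the exponential growth rate of periodic tori, and Knieper \cite{Kni} studied their equidistribution. Deitmar \cite{Dei} obtained a prime geodesic theorem from the trace formula; see \cite{DGS} for $\mathrm{SL}(3,\Z)$. A weighted equidistribution formula was derived from resonances by Guedes Bonthonneau--Guillarmou--Weich \cite{GGW}, and Chow--Fromm \cite{CF} extended the closing method to Anosov subgroups. The exponential rate was obtained by Dang and Li \cite{DL22}, whose theorem we reprove here.

\subsection{Main results}

\begin{defin}
The \emph{periods} of an $A$-orbit $F\subset\calX$ are the elements of the group $\Lambda(F)$ of all $Y\in\fa$ such that $e^Y$ acts trivially on $F$. Those lying in $\fa^{++}$ are \emph{regular}. The orbit is a \emph{periodic flat torus} if $\Lambda(F)$ is a lattice in $\fa$, and $C(A)$ is the set of such orbits.
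\end{defin}

A torus $F\simeq\fa/\Lambda(F)$ inherits from $\fa$ a Lebesgue measure $L_F$, of total mass $\vol_\fa(F)$. Give $\fa$ the Killing norm and $G$ the Haar measure $\vol$ that lifts the Riemannian volume of $G/K$. For $T>0$ put
\[
B_T=\{Y\in\fa^{++}:\|Y\|\le T\},\qquad D_T=K\exp\{Y\in\fa:\|Y\|\le T\}K .
\]

\paragraph{Counting}

\begin{theorem}[Dang--Li]\label{thm-count}
Assume either that $\Gamma<G$ is a cocompact irreducible lattice, or that $G=\slr$ with $d\ge2$ and $\Gamma$ has finite index in $\sld$. There are $C_G>0$ and $u>0$ such that, for every $T>0$,
\[
\sum_{F\in C(A)}|\Lambda(F)\cap B_T|\,\vol_\fa(F)=\vol(D_T)\big(C_G+O(e^{-uT})\big).
\]
\end{theorem}

This is the case $f=1$ of the next theorem.

\paragraph{Equidistribution}
Let $m_\Gamma$ be the probability measure on $\calX$ induced by $\vol$. The norm $|f|_{Lip}$ is the sum of $\|f\|_\infty$ and the Lipschitz constant of $f$, for the distance on $\calX$ induced by a left-invariant Riemannian metric on $G/M$.

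\begin{theorem}[Dang--Li]\label{thm-equid}
With $\Gamma$, $C_G$ and $u$ as in Theorem \ref{thm-count}, for every $T>0$ and every bounded Lipschitz function $f$ on $\calX$,
\[
\frac1{\vol(D_T)}\sum_{F\in C(A)}|\Lambda(F)\cap B_T|\int_Ff\dd L_F=C_G\int_\calX f\dd m_\Gamma+O\big(e^{-uT}|f|_{Lip}\big).
\]
\end{theorem}

\begin{rem}
1. These are Theorems 1.2 and 1.3 of \cite{DL22}. The statements with open balls follow by taking left limits in $T$. The constant $C_G$ does not depend on $\Gamma$.

2. In \cite{DL22} cocompact lattices are assumed torsion-free. Our proof does not need this.

3. The later paper \cite{DL23} treats the cocompact case by the method of \cite{DL22}. It also allows parallelotopes in place of balls, a variant that we do not discuss.
\end{rem}

\subsection{On the proof}

Dang and Li follow Roblin's scheme. They equidistribute the angular components of lattice points in the Furstenberg boundary, uniformly in a base point. They compare these components with attracting and repelling flags, and glue the local results along a covering by exponentially small balls. For $\sld$ they also need the theory of $\Q$-tori, a sieve to discard non-compact orbits, and coverings adapted to the orbifold structure. None of these steps occurs below. We rely instead on three observations.

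First, if $f$ is the $\Gamma$-periodization of a function $\psi$ on $G/M$, the sum in Theorem \ref{thm-equid} equals $\sum_\gamma\Phi(\gamma)$. Here $\gamma$ runs over the loxodromic elements of $\Gamma$ with compact flat, and $\Phi(\gamma)$ is the integral of $\psi$ over the flat of $\gamma$, cut off according to the Jordan projection. Finite stabilizers cancel in this identity.

Second, the differential of $(g,h)\mapsto ghg^{-1}$ has a bounded inverse when $g$ is bounded and $h\in AM$ stays away from the walls, \emph{however large $h$ is}. So $\Phi$ is Lipschitz once the cutoff is smoothed, and mixing applies to it directly. The determinant of the same differential gives the main term.

Third, for $\sld$ the non-compact orbits have their periods on finitely many hyperplanes. They are removed at no extra cost by making the smoothed cutoff vanish there.

Several ingredients are classical or borrowed. The unfolding and Weyl's integration formula are those of the geometric side of Selberg's trace formula, on which \cite{Zel,Dei} are based. Lemma \ref{lem-sum} is the usual passage from mixing to counting \cite{Mar,DRS,EM,GN}, and Lemma \ref{lem-selberg} is due to Selberg \cite{Sel}. From \cite{DL22} we take the statement of Lemma \ref{lem-irred}, the use of Gaussian elimination to leave the cusp, and the idea of bounding the mass in the cusp by that of a compact shell. Lemma \ref{lem-return} is a quantitative form of a result of Tomanov and Weiss \cite{TW}. All these lemmas are proved here. Beyond basic Lie theory, we quote only exponential mixing (Fact \ref{fait-mixing}), which also underlies \cite{DL22}, and the existence of a Siegel set for $\sld$.

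\subsection*{Organization of the paper}
Section \ref{sec-back} contains volume estimates and the evaluation of Lipschitz sums over $\Gamma$. The function $\Phi$ is studied in Section \ref{sec-phi} and related to the tori in Section \ref{sec-tori}. Section \ref{sec-equid} treats compactly supported test functions, which settles the cocompact case. Section \ref{sec-sld} deals with $\sld$.

\paragraph{Notation.}
The constants implied by $\ll$ and $O(\cdot)$, including those in exponents, depend only on $G$ and $\Gamma$. We write $r=\dim\fa$ and $\cut(t)=\min(1,\max(0,t))$.

\section{Background}\label{sec-back}

\begin{center}
\fbox{\begin{minipage}{.75\textwidth}
Until the end of Section \ref{sec-equid}, $\Gamma$ is any irreducible lattice in $G$, and $V=\vol(\Gamma\backslash G)$.
\end{minipage}}
\end{center}

\paragraph{Roots}
Let $\Sigma^+$ be the set of positive restricted roots, with root spaces $\fg_\alpha$ of dimension $m_\alpha$. Put
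\[
2\rho=\sum_{\alpha\in\Sigma^+}m_\alpha\alpha,\qquad \omega(Y)=\min_{\alpha\in\Sigma^+}\alpha(Y),
\]
so that $\fa^{++}=\{\omega>0\}$. Let $H=AM$, with Lie algebra $\fh$, and let $\log:H\to\fa$ be the homomorphism $e^Ym\mapsto Y$. Then $\fg=\fq\oplus\fh$, where $\fq$ is the sum of all the root spaces, positive and negative.

We use on $\fg$ the scalar product defined by the Killing form and the Cartan involution. It is $\Ad K$-invariant, and $\fh$ and the root spaces are mutually orthogonal. It gives a left-invariant distance on $G$ and a quotient distance on $\calX$. Any other invariant metric on $G/M$ changes $|f|_{Lip}$ by a bounded factor.

\paragraph{Cartan projection}
Define $\ua(g)\in\fa^+$ by $g\in Ke^{\ua(g)}K$, and put $|g|=\|\ua(g)\|$. This is the distance from $K$ to $gK$ in $G/K$. It is a $1$-Lipschitz function of $g$, and $D_T=\{|g|\le T\}$. We have $\|\Ad g\|\le e^{|g|}$ and (see for instance \cite[Lemma 2.3]{Kas})
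\begin{equation}\label{eq-cartan}
\|\ua(g_1gg_2)-\ua(g)\|\le|g_1|+|g_2| .
\end{equation}
For $x\in\calX$, let $|x|$ be the minimum of $|g|$ over the representatives $g$ of $x$. This function is $1$-Lipschitz, it satisfies $|xe^Y|\le|x|+\|Y\|$, and the sets $\Omega_R=\{x:|x|\le R\}$ are compact.

\paragraph{Periodization}
Functions on $\calX$ are viewed as functions on $G$. For $\psi\in C_c(G)$ put $P\psi(g)=\sum_{\gamma\in\Gamma}\psi(\gamma g)$. If $\psi$ is right $M$-invariant, then $P\psi$ is a function on $\calX$ and $\int_G\psi=V\,m_\Gamma(P\psi)$.

\subsection{Volume estimates}

Let $\delta_0$ be the maximum of $2\rho$ on the unit sphere of $\fa$. It is attained only at the unit vector $Y_\rho$ dual to $\rho$, which lies in $\fa^{++}$. By compactness there is therefore $\delta_1\in(0,\delta_0)$ with
\begin{equation}\label{eq-delta1}
2\rho(Y)-\omega(Y)\le\delta_1\|Y\|\qquad(Y\in\fa^+).
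\end{equation}
Set $I(T)=\int_{B_T}e^{2\rho(Y)}\dd Y$, and note that $I(T)\ll T^re^{\delta_0T}$.

\begin{lem}\label{lem-vol}
There is $C_G>0$, independent of $\Gamma$, such that for $T\ge1$:
\begin{itemize}
\item[(i)] $\vol(D_T)\gg e^{\delta_0T}$ and $I(T)=C_G\vol(D_T)+O(T^re^{\delta_1T})$;
\item[(ii)] if $E\subset\fa^+$ lies in the ball of radius $T$, then $|\{\gamma\in\Gamma:\ua(\gamma)\in E\}|\ll T^r\sup_Ee^{2\rho}$.
\end{itemize}
\end{lem}

\begin{proof}
By \cite[Ch.~I, Theorem 5.8]{Hel}, the image of $\vol$ under $\ua$ has a density proportional to $\prod_{\alpha\in\Sigma^+}\sinh^{m_\alpha}\alpha$. We write this density as
\[
C_G^{-1}e^{2\rho}\prod_{\alpha\in\Sigma^+}(1-e^{-2\alpha})^{m_\alpha}=C_G^{-1}e^{2\rho}\big(1+O(e^{-\omega})\big).
\]
The formula in (i) now follows from \eqref{eq-delta1}. For the lower bound, integrate over the translate by $(T-1)Y_\rho$ of a fixed small ball in $B_1$.

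For (ii), fix a neighbourhood $U\subset D_1$ of $e$ whose translates $\gamma U$ are disjoint. If $\ua(\gamma)\in E$, then by \eqref{eq-cartan} the set $\ua(\gamma U)$ lies within distance $1$ of $E$. It remains to compare volumes.
\end{proof}

\subsection{Sums over the lattice}

\begin{fait}[Exponential mixing]\label{fait-mixing}
There are $\kappa_0\in(0,\delta_0)$ and an integer $q$ such that, for all real $\Theta\in C_c^\infty(\Gamma\backslash G)$ and all $g\in G$,
\[
\int_{\Gamma\backslash G}\Theta(x)\Theta(xg)\dd x=\frac1V\Big(\int_{\Gamma\backslash G}\Theta\Big)^2+O\big(e^{-\kappa_0|g|}\calS(\Theta)^2\big).
\]
Here $\calS(\Theta)$ is the sum of the $L^2$-norms of the derivatives of $\Theta$ of order at most $q$ along a basis of $\fg$.
\end{fait}

This is the standard consequence \cite{KS,KM} of the strong spectral gap of irreducible lattices \cite[p.~285]{KeS}. Both are recalled in this generality in \cite[\S1.1]{BEG}.

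For a function $\Phi$ on $G$, let $\calN(\Phi)$ be the sum of $\|\Phi\|_\infty$ and its Lipschitz constants for the left-invariant and the right-invariant metrics.

\begin{lem}\label{lem-sum}
There is $\kappa>0$ such that, for $S\ge1$ and every $\Phi$ supported in $D_S$,
\[
\sum_{\gamma\in\Gamma}\Phi(\gamma)=\frac1V\int_G\Phi+O\big(\calN(\Phi)\,e^{(\delta_0-\kappa)S}\big).
\]
\end{lem}

\begin{proof}
We may assume $\calN(\Phi)=1$. For $\eta\in(0,1]$, take a smooth bump function $\chi\ge0$ of integral $1$, supported within distance $\eta$ of $e$, such that $\Theta=P\chi$ satisfies $\calS(\Theta)\ll\eta^{-p}$. The exponent $p$ depends only on $q$ and $\dim G$. Unfolding gives
\[
\int_G\Phi(g)\int_{\Gamma\backslash G}\Theta(x)\Theta(xg)\dd x\dd g=\sum_{\gamma\in\Gamma}\iint\chi(g_1)\chi(g_2)\,\Phi(g_1^{-1}\gamma g_2)\dd g_1\dd g_2 .
\]
By Fact \ref{fait-mixing}, the left side is $V^{-1}\int\Phi+O(\eta^{-2p}S^re^{(\delta_0-\kappa_0)S})$. On the right, each term is $\Phi(\gamma)+O(\eta)$, and only $\gamma\in D_{S+2}$ occur. By Lemma \ref{lem-vol}(ii), the right side is thus $\sum\Phi(\gamma)+O(\eta S^re^{\delta_0S})$. Choose $\eta=e^{-\kappa_0S/(2p+1)}$ and any $\kappa<\kappa_0/(2p+1)$.
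\end{proof}

\section{A Lipschitz function on the loxodromic elements}\label{sec-phi}

Put $H^{++}=\exp(\fa^{++})M$. An element $\gamma\in G$ is \emph{loxodromic} if $\gamma=ghg^{-1}$ with $g\in G$ and $h\in H^{++}$. Its hyperbolic part is then $ge^{\log h}g^{-1}$, and the centralizer of $e^{\log h}$ is $H$. Hence $\gamma$ determines both its \emph{Jordan projection} $\lambda(\gamma)=\log h$ and the coset $gH$, which we denote by $g_\gamma H$. In particular, the centralizer of $\gamma$ is contained in $g_\gamma Hg_\gamma^{-1}$.

\begin{defin}
For a right $M$-invariant $\psi\in C_c(G)$, define a function on $G/H$ by $\bar\psi(g)=\int_\fa\psi(ge^Y)\dd Y$. For a function $w$ on $\fa$, put
\[
\Phi_{w,\psi}(\gamma)=w(\lambda(\gamma))\,\bar\psi(g_\gamma)
\]
if $\gamma\in G$ is loxodromic, and $\Phi_{w,\psi}(\gamma)=0$ otherwise.
\end{defin}

Suppose that $\psi$ is supported in $D_R$. If $\bar\psi(g)\ne0$, the coset $gH$ has a representative in $D_R$, and for that representative only $\|Y\|\le2R$ contribute to the integral. Together with \eqref{eq-cartan}, this gives
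\begin{equation}\label{eq-support}
\|\bar\psi\|_\infty\ll R^r\|\psi\|_\infty,\qquad\text{and}\qquad\|\ua(\gamma)-\lambda(\gamma)\|\le2R\ \text{ whenever }\Phi_{w,\psi}(\gamma)\ne0 .
\end{equation}

The next proposition is the heart of the proof. The point of (i) is that the bound does not depend on the size of the support of $w$.

\begin{prop}\label{prop-phi}
Let $R\ge1$, and let $\psi$ be Lipschitz, right $M$-invariant and supported in $D_R$. Let $w$ be Lipschitz, with compact support in $\{\omega\ge1\}$. Then $\Phi=\Phi_{w,\psi}$ satisfies
\begin{itemize}
\item[(i)] $\calN(\Phi)\le e^{O(R)}\,|w|_{Lip}\,|\psi|_{Lip}$;
\item[(ii)] $\displaystyle\int_G\Phi=\int_G\psi\cdot\int_\fa w(Y)\,e^{2\rho(Y)}\big(1+O(e^{-\omega(Y)})\big)\dd Y$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\gamma=ghg^{-1}$ with $h\in H^{++}$, and put $Y=\log h$. For $(X,Z)\in\fq\oplus\fh$ near $0$, set
\[
c(X,Z)=ge^X\,he^Z\,e^{-X}g^{-1}.
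\]
The differential of $c$ at $0$, in the left and in the right trivialization, sends $(X,Z)$ to
\begin{equation}\label{eq-diff}
\gamma\cdot\Ad g\big((\Ad h^{-1}-1)X+Z\big)=\Ad g\big((1-\Ad h)X+\Ad h\,Z\big)\cdot\gamma .
\end{equation}
Now $\Ad h$ is an isometry on $\fh$, and is $e^{\alpha(Y)}$ times an isometry on each root space $\fg_\alpha$. Therefore
\begin{equation}\label{eq-lower}
\|(\Ad h^{\pm1}-1)X\|\ge(1-e^{-\omega(Y)})\|X\|\qquad(X\in\fq).
\end{equation}
In particular, $c$ is a chart of $G$ around $\gamma$.

(i) Normalize $|w|_{Lip}=|\psi|_{Lip}=1$. The bound on $\|\Phi\|_\infty$ follows from \eqref{eq-support}. The elements $\gamma=ghg^{-1}$ with $g\in D_R$ and $\log h\in\supp w$ form a compact set, outside which $\Phi$ vanishes. Take such an element. In the chart $c$,
\[
\Phi(c(X,Z))=w(Y+Z_\fa)\,\bar\psi(ge^X),
\]
where $Z_\fa$ is the component of $Z$ in $\fa$. For $\|X\|\le1$ we have
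\[
\bar\psi(ge^X)-\bar\psi(g)=\int_{\|Y'\|\le2R+1}\Big(\psi\big(ge^{Y'}\exp(\Ad(e^{-Y'})X)\big)-\psi(ge^{Y'})\Big)\dd Y',
\]
which is at most $e^{O(R)}\|X\|$ in absolute value. So, for small $(X,Z)$,
\[
|\Phi(c(X,Z))-\Phi(\gamma)|\le e^{O(R)}(\|X\|+\|Z\|).
\]
On the other hand, $\omega(Y)\ge1$ and $\|\Ad g^{-1}\|\le e^R$. By \eqref{eq-diff} and \eqref{eq-lower}, for small $(X,Z)$ the distance from $\gamma$ to $c(X,Z)$ is $\gg e^{-R}(\|X\|+\|Z\|)$ in both invariant metrics. Hence
\[
\limsup_{\gamma'\to\gamma}\frac{|\Phi(\gamma')-\Phi(\gamma)|}{\dist(\gamma',\gamma)}\le e^{O(R)}
\]
at every point $\gamma$ of $G$, for either metric. Applying this along geodesics gives (i).

(ii) Write $\mathrm dh=\mathrm dY\,\mathrm dm$ with $M$ of mass $1$, and let $\mathrm d\dot g$ be the invariant measure on $G/H$ such that $\mathrm dg=\mathrm d\dot g\,\mathrm dh$. The map $(g,h)\mapsto ghg^{-1}$ is a bijection from $G\times_HH^{++}$ onto the set of loxodromic elements, where $H$ acts on $H^{++}$ by conjugation. By \eqref{eq-diff} it is a diffeomorphism, with Jacobian $j(h)=|\det(\Ad h^{-1}-1)|_\fq|$. This gives Weyl's formula
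\[
\int_G\Phi=\int_{G/H}\int_{H^{++}}\Phi(ghg^{-1})\,j(h)\dd h\dd\dot g=\int_G\psi\cdot\int_{H^{++}}w(\log h)\,j(h)\dd h .
\]
For $\alpha\in\Sigma^+$, the eigenvalues of $\Ad h^{-1}$ on $\fg_{\pm\alpha}$ have modulus $e^{\mp\alpha(Y)}$. Therefore $j(h)=e^{2\rho(Y)}(1+O(e^{-\omega(Y)}))$.
\end{proof}

\section{From periodic tori to loxodromic elements}\label{sec-tori}

The $A$-orbits in $\calX$ correspond to the double cosets $\Gamma gH$. Let $F$ be the orbit of $\Gamma gM$, and put $\Gamma_g=\Gamma\cap gHg^{-1}$. The homomorphism
\[
\ell_g:\Gamma_g\to\fa,\qquad\gamma\mapsto\log(g^{-1}\gamma g),
\]
has image $\Lambda(F)$. Since $M$ is compact, this image is discrete and the kernel is finite.

Let $\Gamma^{lox}$ be the set of loxodromic elements of $\Gamma$. For $\gamma\in\Gamma^{lox}$, let $F_\gamma$ be the orbit of $\Gamma g_\gamma M$, and let $\Gamma^{lox}_c$ consist of those $\gamma$ with $F_\gamma\in C(A)$. An orbit with a regular period $Y$ equals $F_\gamma$ for some $\gamma\in\Gamma^{lox}$ with $\lambda(\gamma)=Y$.

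\begin{lem}[Selberg]\label{lem-selberg}
An element $\gamma\in\Gamma^{lox}$ belongs to $\Gamma^{lox}_c$ if and only if $F_\gamma$ is contained in some $\Omega_R$.
\end{lem}

\begin{proof}
A torus is bounded. Conversely, let $F_\gamma\subset\Omega_R$ and $g=g_\gamma$. Write each $y\in gH$ as $\sigma_yb_y$ with $\sigma_y\in\Gamma$ and $b_y\in D_R$. As $y^{-1}\gamma y\in e^{\lambda(\gamma)}M$, the elements $\sigma_y^{-1}\gamma\sigma_y=b_y(y^{-1}\gamma y)b_y^{-1}$ of $\Gamma$ are bounded, so they take finitely many values. If $y$ and $y'$ give the same value, then $\sigma_y\sigma_{y'}^{-1}$ centralizes $\gamma$ and hence lies in $\Gamma_g$. Thus $gH$ is covered by finitely many sets $\Gamma_g\sigma D_R$. It follows that $\Gamma_g\backslash gH$ is compact, and so is its quotient $\fa/\Lambda(F_\gamma)$.
\end{proof}

The measure that we have to study is
\[
\calM_T=\sum_{F\in C(A)}|\Lambda(F)\cap B_T|\,L_F .
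\]

\begin{lem}\label{lem-unfold}
For every right $M$-invariant $\psi\ge0$ in $C_c(G)$,
\[
\calM_T(P\psi)=\sum_{\gamma\in\Gamma^{lox}_c}\one_{B_T}(\lambda(\gamma))\,\bar\psi(g_\gamma).
\]
\end{lem}

\begin{proof}
Let $F\in C(A)$ be the orbit of $\Gamma gM$, and let $\nu$ be the order of $\ker\ell_g$. Splitting $\Gamma$ into cosets of $\Gamma_g$, we get
\[
\int_FP\psi\dd L_F=\sum_{\sigma\in\Gamma/\Gamma_g}\int_{\fa/\Lambda(F)}\sum_{\gamma\in\Gamma_g}\psi\big(\sigma ge^{Y+\ell_g(\gamma)}\big)\dd Y=\nu\sum_{\sigma\in\Gamma/\Gamma_g}\bar\psi(\sigma g).
\]
For each $\sigma$, the number $\nu\,|\Lambda(F)\cap B_T|$ is the cardinality of $\ell_{\sigma g}^{-1}(B_T)$. This set consists of the $\gamma\in\Gamma^{lox}$ with $g_\gamma H=\sigma gH$ and $\lambda(\gamma)\in B_T$. As $F$ and $\sigma$ vary, $\sigma gH$ runs exactly once over the cosets that project to a periodic flat torus. Summing gives the formula.
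\end{proof}

\section{Equidistribution of the tori}\label{sec-equid}

In this section we make the following assumption.
\begin{itemize}
\item[$(*)$] There is a finite union $\calZ$ of hyperplanes of $\fa$ such that every $\gamma\in\Gamma^{lox}$ with $\lambda(\gamma)\notin\calZ$ belongs to $\Gamma^{lox}_c$.
\end{itemize}
For cocompact $\Gamma$, Lemma \ref{lem-selberg} shows that $(*)$ holds with $\calZ=\emptyset$. We then set $\dist(Y,\calZ)=\infty$.

\subsection{Compactly supported functions}

\begin{prop}\label{prop-compact}
There are $\kappa_1,C_1>0$ such that, for all $R,T\ge1$ and every Lipschitz function $f$ supported in $\Omega_R$,
\[
\big|\calM_T(f)-I(T)\,m_\Gamma(f)\big|\ll e^{C_1R}\,e^{(\delta_0-\kappa_1)T}\,|f|_{Lip}.
\]
\end{prop}

\begin{proof}
By treating the positive and negative parts separately, we may assume that $f\ge0$ and $|f|_{Lip}\le1$.

\paragraph{Lifting $f$}
Let $\beta(g)=\cut(R+1-|g|)$, and put
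\[
\psi=\frac{\beta f}{\max(1,P\beta)} .
\]
This function is non-negative, right $M$-invariant and supported in $D_{R+1}$. Since $P\beta\ge1$ on $\Omega_R$, we have $P\psi=f$. On a ball of radius $1$ in $G$, at most $|\Gamma\cap D_{2R+4}|\le e^{O(R)}$ of the $1$-Lipschitz terms of $P\beta$ are non-zero. Hence $|\psi|_{Lip}\le e^{O(R)}$. From now on we write $\Phi_w$ for $\Phi_{w,\psi}$.

\paragraph{Smoothing the cutoff}
Let $\varepsilon\in(0,1]$ and $\tau(Y)=\min(\omega(Y)-2,\,T-\|Y\|)$. Put
\[
w^+=\cut\Big(1+\frac\tau\varepsilon\Big),\qquad w^-=\cut\Big(\frac{\min(\tau,\dist(\cdot,\calZ))}\varepsilon\Big),\qquad W=B_T\cap\{\omega\le2\}.
\]
Both $w^\pm$ are supported in $\{\omega\ge1,\ \|Y\|\le T+1\}$, and $|w^\pm|_{Lip}\ll1/\varepsilon$. Moreover $w^-\le\one_{B_T\setminus\calZ}$ and $\one_{B_T}\le w^++\one_W$. By $(*)$ and Lemma \ref{lem-unfold},
\begin{equation}\label{eq-sandwich}
\sum_{\gamma\in\Gamma}\Phi_{w^-}(\gamma)\le\calM_T(f)\le\sum_{\gamma\in\Gamma}\Phi_{w^+}(\gamma)+\sum_{\gamma\in\Gamma}\Phi_{\one_W}(\gamma).
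\end{equation}

\paragraph{The walls}
By \eqref{eq-delta1}, we have $2\rho\le\delta_1T+2$ on $W$. By \eqref{eq-support}, the last sum in \eqref{eq-sandwich} has terms at most $e^{O(R)}$, and involves only those $\gamma$ for which $\ua(\gamma)$ is within $2R+2$ of $W$. By Lemma \ref{lem-vol}(ii), this sum is at most $e^{O(R)}T^re^{\delta_1T}$.

\paragraph{The main term}
By \eqref{eq-support}, the functions $\Phi_{w^\pm}$ are supported in $D_{T+2R+3}$. Lemma \ref{lem-sum} and Proposition \ref{prop-phi} give
\[
\sum_{\gamma\in\Gamma}\Phi_{w^\pm}(\gamma)=m_\Gamma(f)\int_\fa w^\pm e^{2\rho}\big(1+O(e^{-\omega})\big)+O\big(e^{O(R)}\varepsilon^{-1}e^{(\delta_0-\kappa)T}\big).
\]
Outside $W$, the functions $w^\pm$ differ from $\one_{B_T}$ only at points of norm at most $T+1$ where $|\tau|\le\varepsilon$ or $\dist(\cdot,\calZ)\le\varepsilon$. These points lie within $O(\varepsilon)$ of a sphere or of one of a fixed finite family of affine hyperplanes, so they form a set of measure $O(\varepsilon T^{r-1})$. Using \eqref{eq-delta1} for $W$ and for the term $O(e^{-\omega})$, we see that the integral equals
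\[
I(T)+O\big(T^re^{\delta_1T}+\varepsilon T^re^{\delta_0T}\big).
\]
Now take $\varepsilon=e^{-\kappa T/2}$. The proposition follows from \eqref{eq-sandwich}, for any positive $\kappa_1<\min(\kappa/2,\,\delta_0-\delta_1)$.
\end{proof}

\subsection{Conclusion for cocompact lattices}

\begin{lem}\label{lem-conclude}
The conclusion of Theorem \ref{thm-equid} holds as soon as the following two conditions do.
\begin{itemize}
\item[(a)] For some $u>0$, all $T\ge1$ and all bounded Lipschitz $f$,
\[
\calM_T(f)=I(T)\,m_\Gamma(f)+O\big(e^{(\delta_0-u)T}|f|_{Lip}\big).
\]
\item[(b)] Some $\Omega_{R_0}$ meets every $F\in C(A)$ that has a regular period.
\end{itemize}
\end{lem}

\begin{proof}
For $T\ge1$, divide (a) by $\vol(D_T)$ and apply Lemma \ref{lem-vol}(i), decreasing $u$ if necessary.

For $T\le1$ it suffices to show that $\calM_T(\calX)\ll\vol(D_T)$. By (b), every period in $B_1$ of a torus is the Jordan projection of a loxodromic element of the finite set $\Gamma\cap D_{2R_0+1}$. So there is $T_0>0$ such that $\calM_T=0$ for $T<T_0$. For $T_0\le T\le1$ we have $\vol(D_T)\ge\vol(D_{T_0})$ and $\calM_T(\calX)\le\calM_1(\calX)$, which is finite by (a).
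\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-equid} for cocompact $\Gamma$]
Here $\calX=\Omega_{R_0}$ for some $R_0\ge1$. So (b) is clear, and (a) is Proposition \ref{prop-compact} with $R=R_0$.
\end{proof}

\section{The case of $\sld$}\label{sec-sld}

\begin{center}
\fbox{\begin{minipage}{.75\textwidth}
From now on $G=\slr$, and $\Gamma$ is any subgroup of finite index in $\Gamma_0=\sld$.
\end{minipage}}
\end{center}

All choices of $K$ and $\fa^+$ being conjugate, we take $K=\mathrm{SO}(d)$ and the usual chamber. Then $H$ is the diagonal group. Let $N$ and $N^-$ be the upper and lower unipotent groups.

\paragraph{Siegel sets}
Reduction theory \cite[\S4]{BHC} gives $G=\Gamma_0\mathfrak S$, where
\[
\mathfrak S=\big\{nak\in NAK:\ |n_{ij}|\le\tfrac12\ \text{ for } i<j,\quad a_i/a_{i+1}\ge\tfrac{\sqrt3}2\ \text{ for } i<d\big\}.
\]
On $\mathfrak S$ we have $a_i/a_j\ll1$ whenever $i>j$. Since $\Gamma$ has finite index in $\Gamma_0$, we also have
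\begin{equation}\label{eq-index}
|\Gamma\sigma gM|\le|g|+O(1)\qquad(\sigma\in\Gamma_0,\ g\in G).
\end{equation}
In the coordinates $nak$, the Haar measure is proportional to $e^{-2\rho(\log a)}\dd n\dd a\dd k$. On $\mathfrak S$ we have $|nak|\le\|\log a\|+O(1)$. We also have $\|\log a\|\ll2\rho(\log a)+O(1)$ there, because $2\rho$ is a combination of the simple roots with positive coefficients. Finitely many translates of $\mathfrak S$ cover $\calX$, so for some $\kappa_2>0$
\begin{equation}\label{eq-cusp}
m_\Gamma\{|x|\ge R\}\ll e^{-\kappa_2R}.
\end{equation}

\subsection{Compact diagonal orbits}

Call $\gamma\in\Gamma_0$ \emph{irreducible} if it preserves no non-zero proper subspace of $\Q^d$. By duality, it makes no difference whether $\gamma$ acts on rows or on columns.

\begin{lem}\label{lem-return}
There is $R_0\ge1$ with the following property. If $\gamma\in\Gamma^{lox}$ is irreducible and $x\in F_\gamma$, then $|xe^Y|\le R_0$ for some $Y\in\fa$ with $\|Y\|\ll1+\|\lambda(\gamma)\|$.
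\end{lem}

\begin{proof}
Write $x=\Gamma gM$ with $h=g^{-1}\gamma g\in e^{\lambda(\gamma)}M$. Write also $g=\sigma nak$ with $\sigma\in\Gamma_0$ and $nak\in\mathfrak S$.

We first bound $a$. The integral matrix $\gamma'=\sigma^{-1}\gamma\sigma$ is irreducible, and $a^{-1}\gamma'a=bhb^{-1}$, where $b=(a^{-1}na)k$ is bounded in $G$. Comparing entries gives
\[
|\gamma'_{ij}|\,a_j/a_i\ll e^{\|\lambda(\gamma)\|}.
\]
Let $1\le p<d$. As $\gamma'$ does not preserve the span of the first $p$ basis columns, there are $j\le p<i$ with $\gamma'_{ij}\ne0$, and then $|\gamma'_{ij}|\ge1$. Hence $1\ll a_p/a_{p+1}\ll a_j/a_i\ll e^{\|\lambda(\gamma)\|}$. This proves that $\|\log a\|\ll1+\|\lambda(\gamma)\|$.

We now undo $a$. By Gaussian elimination with column exchanges, $G$ is covered by the open sets $NHN^-s^{-1}$, where $s\in K$ is a signed permutation matrix. On each of them the three factors depend continuously on the matrix. Since $K$ is compact, we can write $ks=n_1tn_2$ with $n_1\in N$, $t\in H$ and $n_2\in N^-$ in a fixed compact subset of $G$. Then
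\[
\sigma^{-1}g\,sa^{-1}=(n\,an_1a^{-1})\cdot t\cdot(an_2a^{-1}).
\]
The last two factors are bounded, since $a_i/a_j\ll1$ for $i>j$. The first lies in $N$, which is the product of $N\cap\Gamma_0$ and a compact set. So $gsa^{-1}\in\Gamma_0D_{O(1)}$. By \eqref{eq-index}, the vector $Y$ defined by $e^Y=sa^{-1}s^{-1}$ has the required properties.
\end{proof}

Let $\calZ$ be the union of the hyperplanes $\{Y\in\fa:\sum_{i\in J}Y_i=0\}$, where $J$ runs over the non-empty proper subsets of $\{1,\dots,d\}$.

\begin{lem}\label{lem-irred}
An element $\gamma\in\Gamma^{lox}$ belongs to $\Gamma^{lox}_c$ if and only if it is irreducible. This is the case whenever $\lambda(\gamma)\notin\calZ$.
\end{lem}

\begin{proof}
If $\gamma$ is irreducible, then $F_\gamma$ is bounded by Lemma \ref{lem-return}, and Lemma \ref{lem-selberg} applies.

Suppose instead that $\gamma$ preserves a non-zero proper rational subspace $E$ of row vectors. It induces an automorphism of the lattice $E\cap\Z^d$, so $\det(\gamma|_E)=\pm1$, which forces $\lambda(\gamma)\in\calZ$. Moreover, with $g=g_\gamma$, the subspace $Eg$ is invariant under $g^{-1}\gamma g$, a diagonal matrix with distinct entries. It is therefore a coordinate subspace. If $0\ne v\in E\cap\Z^d$, then $vg$ has a zero coordinate, and so $\inf_{a\in A}\|vga\|=0$. But $y\mapsto\|vy\|$ has a positive lower bound on each set $\Gamma D_R$. Hence $F_\gamma$ is unbounded.
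\end{proof}

Thus $(*)$ holds, and Proposition \ref{prop-compact} is available. Lemmas \ref{lem-return} and \ref{lem-irred} also give condition (b) of Lemma \ref{lem-conclude}.

\subsection{The mass in the cusp}

\begin{lem}\label{lem-escape}
For all $T\ge1$ and $R\ge R_0$,
\[
\calM_T\{|x|\ge R\}\ll T^r\big(e^{-\kappa_2R}I(T)+e^{C_1R}e^{(\delta_0-\kappa_1)T}\big).
\]
\end{lem}

\begin{proof}
Let $f_R(x)=\cut\big(2-\big||x|-R\big|\big)$. Suppose that $|x|\ge R$ and that $x$ lies on a torus with a period in $B_T$. By Lemmas \ref{lem-return} and \ref{lem-irred} and the intermediate value theorem, there is $Y_0$ with $\|Y_0\|\ll T$ and $|xe^{Y_0}|=R$. Then $f_R(xe^Y)=1$ whenever $\|Y-Y_0\|\le1$. Hence, for a suitable constant $C$ and $\calM_T$-almost every $x$,
\[
\one_{\{|x|\ge R\}}\ll\int_{\|Y\|\le CT}f_R(xe^Y)\dd Y .
\]
Integrating against the $A$-invariant measure $\calM_T$ gives $\calM_T\{|x|\ge R\}\ll T^r\calM_T(f_R)$. The function $f_R$ is supported in $\Omega_{R+2}\cap\{|x|\ge R-2\}$, and $|f_R|_{Lip}\le2$. We conclude with Proposition \ref{prop-compact} and \eqref{eq-cusp}.
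\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-equid} for $\Gamma<\sld$]
It remains to check condition (a) of Lemma \ref{lem-conclude}. Let $T\ge1$, and put
\[
\zeta=\frac{\kappa_1}{2C_1},\qquad R=R_0+\zeta T,\qquad\theta(x)=\cut(R+1-|x|).
\]
The function $\theta f$ is supported in $\Omega_{R+1}$ and $|\theta f|_{Lip}\le2|f|_{Lip}$, so Proposition \ref{prop-compact} applies to it. The function $(1-\theta)f$ vanishes on $\Omega_R$, so its integrals against $\calM_T$ and $m_\Gamma$ are bounded by Lemma \ref{lem-escape} and by \eqref{eq-cusp}. Altogether,
\[
\big|\calM_T(f)-I(T)\,m_\Gamma(f)\big|\ll T^{2r}e^{\delta_0T}\big(e^{-\kappa_1T/2}+e^{-\kappa_2\zeta T}\big)|f|_{Lip}.
\]
This is (a), for any positive $u<\min(\kappa_1/2,\,\kappa_2\zeta)$.
\end{proof}

\end{document}
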